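\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\Airy}{\mathcal{A}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.4}

\title[Sup-norms of weakly Lagrangian distributions]{Sup-norms of weakly Lagrangian distributions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gomes and Wunsch bounded the sup-norm of a semiclassical family that concentrates at a prescribed rate on a Lagrangian submanifold with a stable simple caustic. We give a short proof of their theorem. We write the family as a superposition of ordinary Lagrangian distributions, control the coefficients by Cauchy--Schwarz, and bound each term by an elementary argument in one variable. No rough symbols and no induction on singularities are involved. The proof also removes the threshold on the rate of concentration and the $h^{-\ep}$ loss in the estimate for quasimodes.
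\end{abstract}
\maketitle

\section{Introduction}

Let $\lag$ be a Lagrangian submanifold of $T^*X$, where $X$ is a manifold of dimension $n$. An example to keep in mind is an invariant torus of an integrable or KAM Hamiltonian. The size of a family of eigenfunctions $u_h$ concentrating on $\lag$ depends on how fast it concentrates, and on the singularities of the projection $\lag\to X$. For Lagrangian distributions, which concentrate as fast as possible, Duistermaat \cite{Du} proved the uniform bound $O(h^{-\kappa})$ near each of the stable simple singularities of Arnol'd \cite{Ar}. The order $\kappa$ is recorded in Table~\ref{table:orders}. Gomes and Wunsch \cite{GW} treated slower rates of concentration, which they measure as follows.

\begin{definition}[\cite{GW}]\label{def}
A family $u_h$, bounded in $L^2(X)$, is \emph{$\delta$-Lagrangian} with respect to $\lag$ if
\[
\|A_1\cdots A_Nu_h\|_{L^2}=O(h^{N(1-\delta)})
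\]
whenever $A_1,\dots,A_N\in\Psi_h^{-\infty}(X)$ have principal symbols vanishing on $\lag$.
\end{definition}

As in \cite{GW}, our families are compactly microlocalized: $u_h=Bu_h+O_{\mathcal C^\infty}(h^\infty)$ for some $B$ with compact microsupport. On $\RR^n$, such remainders are understood in the Schwartz topology. The test operators $A_j$ may then be cut off away from $\WF_hu_h$, so differential operators are also admissible.

The proof in \cite{GW} first develops a theory of oscillatory integrals whose amplitudes lose $h^{-\delta}$ with each derivative. It then estimates these integrals by induction along the subordination diagram of the singularities. This requires $\delta$ to lie below a threshold $\delta_0$, which is $1$ for $A_1$ and at most $1/3$ for the other types.

Our proof rests on two observations. First, the amplitude need only be measured by the $L^1$ norm of its Fourier transform. Multiplying by $e^{i\eta\cdot\theta}$ merely translates the base point of a normal form, so this norm reduces the problem to a constant amplitude, and $\delta$ disappears from the oscillatory integral. Second, once one phase variable has been integrated out, the critical points of the remaining phase are roots of a polynomial whose leading coefficient does not depend on the base point. One integration by parts away from these roots then gives a uniform bound, without any knowledge of the neighboring singularities.

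Several ingredients are borrowed. The quasi-homogeneous scaling is that of \cite{Du}, and the use of a partial Fourier transform at a caustic goes back to Maslov. The Cauchy--Schwarz step is a variant of the Sobolev lemma in \cite[\S4]{GW}. The conjugation of $P$ to $hD_j$ is the normal form of Duistermaat--H\"ormander \cite{DH}. Decompositions into Lagrangian states are a known route to sup-norm bounds (see, e.g., \cite{IV}), as is integrating out one variable in type $D$ (see, e.g., \cite{AI}). Uniform bounds for general analytic phases in two variables are due to Karpushkin \cite{Ka}, but we use neither his estimate nor Duistermaat's. What we quote is the standard semiclassical calculus, the asymptotics of the Airy function and, for quasimodes only, the versality theorem that underlies the stability of the normal forms. No result of \cite{GW} is used.

The normal forms $\phi$ and their Lagrangians $\lag_\phi$ are recalled in \S\ref{sec:normal}. We prove the following.

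\begin{theorem}\label{thm:main}
Let $0\le\delta<1$, and let $\phi$ be a stable simple normal form of order $\kappa$. Let $u_h$ be a compactly microlocalized $\delta$-Lagrangian family with respect to $\lag$, with $\|u_h\|_{L^2}=1$. Suppose that near each point of $\lag\cap\WF_hu_h$, the manifold $\lag$ is Lagrange-equivalent to an open piece of $\lag_\phi$. Then for $h\in(0,1)$,
\begin{equation}\label{main1}
\|u_h\|_{L^\infty}\le Ch^{-\kappa-n\delta/2}.
\end{equation}
Suppose also that $Pu_h=O_{L^2}(h)$, where $P$ is a semiclassical pseudodifferential operator whose principal symbol $p$ is real, vanishes on $\lag$, and has $dp\neq0$ on $p^{-1}(0)$. Then
\begin{equation}\label{main2}
\|u_h\|_{L^\infty}\le Ch^{-\kappa-(n-1)\delta/2}.
\end{equation}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{||c|c|c|c|c|c||}\hline\hline
\text{Type}&A_{m+1}&D^\pm_{m+1}&E_6&E_7&E_8\\ \hline
\kappa&\frac12-\frac1{m+2}&\frac12-\frac1{2m}&\frac5{12}&\frac49&\frac7{15}\\ \hline\hline
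\end{array}
\]
\caption{The order of each caustic.}\label{table:orders}
\end{table}

The main theorem of \cite{GW} is this statement for $\delta<\delta_0$, with an additional factor $h^{-\ep}$ in \eqref{main2}. Above $\delta_0$ the bounds thus remain true, although they need not be sharp: for the fold in one dimension the optimal bound for $\delta\geq1/3$ is $h^{-(1+\delta)/4}$ \cite[\S6]{GW}.

\section{The zero section}\label{sec:zero}

We begin with the case in which $\lag$ is the zero section of $T^*\RR^n$ and $P=hD_j$. Here the theorem follows from the next lemma, since $\|g\|_{L^\infty}\le\|\hat g\|_{L^1}$. Throughout, $\hat g(\eta)=\int e^{-iy\cdot\eta}g(y)\,dy$ is the ordinary Fourier transform.

\begin{lemma}\label{lem:CS}
Suppose that $\|(hD)^\alpha g\|_{L^2(\RR^n)}=O(h^{(1-\delta)|\alpha|})$ for $|\alpha|\le n$. Then $\|\hat g\|_{L^1}=O(h^{-n\delta/2})$. If also $\|hD_jg\|_{L^2}=O(h)$ for one index $j$, then $\|\hat g\|_{L^1}=O(h^{-(n-1)\delta/2})$.
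\end{lemma}

\begin{proof}
By Plancherel, $\int(1+|h^\delta\eta|^{2n})|\hat g|^2\,d\eta=O(1)$. In the second case we also have $\int\eta_j^2|\hat g|^2\,d\eta=O(1)$. Write $\tilde\eta$ for the variables other than $\eta_j$. Both claims follow from Cauchy--Schwarz, because
\begin{gather*}
\int_{\RR^n}\frac{d\eta}{1+|h^\delta\eta|^{2n}}=Ch^{-n\delta},\\
\int_{\RR^n}\frac{d\eta}{\eta_j^2+1+|h^\delta\tilde\eta|^{2n}}
=\int_{\RR^{n-1}}\frac{\pi\,d\tilde\eta}{(1+|h^\delta\tilde\eta|^{2n})^{1/2}}=Ch^{-(n-1)\delta}.\qedhere
\end{gather*}
\end{proof}

\section{Normal forms and their stability}\label{sec:normal}

A \emph{Lagrange equivalence} is a local symplectomorphism of cotangent bundles that preserves fibers. It is the composition of a change of base coordinates with a translation $\xi\mapsto\xi+d\beta(x)$. By definition of the types \cite{Ar,Du}, a stable simple singularity is Lagrange-equivalent to the germ at the origin of
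\[
\lag_\phi=\{(x,\pa_x\phi):\pa_\theta\phi=0\},\qquad
\phi(x,\theta)=f(\theta)+\sum_{j=1}^dx_jf_j(\theta),
\]
where $x\in\RR^n$, $\theta\in\RR^k$, $d\le n$, and $f,f_j$ come from Table~\ref{table:forms}. We omit the squares of further phase variables, which do not change $\lag_\phi$. For $A_1$ we take $k=0$ and $\phi=0$; an integral over $\RR^0$ means evaluation.

\begin{table}[ht]
\[
\begin{array}{||l|c|l|l|l||}\hline\hline
\text{Type}&\theta&f&f_1,\dots,f_d&\text{Weights }r\\ \hline
A_{m+1},\ m\ge1&t&\pm t^{m+2}&t,\dots,t^m&\frac1{m+2}\\ \hline
D^\pm_{m+1},\ m\ge3&(s,t)&s^2t\pm t^m&s,t,\dots,t^{m-1}&\frac12-\frac1{2m},\ \frac1m\\ \hline
E_6&(s,t)&s^3\pm t^4&s,t,t^2,st,st^2&\frac13,\ \frac14\\ \hline
E_7&(s,t)&s^3+st^3&s,t,t^2,t^3,t^4,st&\frac13,\ \frac29\\ \hline
E_8&(s,t)&s^3+t^5&s,t,t^2,t^3,st,st^2,st^3&\frac13,\ \frac15\\ \hline\hline
\end{array}
\]
\caption{Normal forms.}\label{table:forms}
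\end{table}

If $\theta_i$ is given weight $r_i$, then $f$ is homogeneous of weight $1$, each $f_j$ has weight less than $1$, and $\kappa=k/2-|r|$, where $|r|=\sum r_i$. Also $f_j=\theta_j$ for $j\le k$. Splitting $x=(x',x'')\in\RR^k\times\RR^{n-k}$, we therefore have
\begin{equation}\label{S}
\phi(x,\theta)=x'\cdot\theta+S(\theta,x'')
\end{equation}
for a polynomial $S$.

For quasimodes we need stability in the following form.

\begin{lemma}\label{lem:versal}
Let $\pa_\theta\phi(x_0,\theta_0)=0$. Let $\Phi(\theta,\nu)$ be real and smooth near $(\theta_0,\nu_0)$, with $\Phi(\cdot,\nu_0)=\phi(x_0,\cdot)$. Then near $(\theta_0,\nu_0)$,
\[
\Phi(\theta,\nu)=\phi\big(\tilde x(\nu),\tilde\theta(\theta,\nu)\big)+c(\nu),
\]
where $\tilde x,\tilde\theta,c$ are smooth and $\tilde\theta(\theta,\nu_0)=\theta$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the ring of smooth germs at $\theta_0$, $\mathfrak m$ its maximal ideal, and $\mathcal J$ the ideal generated by the $\pa_{\theta_i}\phi(x_0,\cdot)$. The versality theorem of Mather \cite[\S8]{AGV} states that the conclusion holds provided $1,f_1,\dots,f_d$ span $\mathcal E/\mathcal J$. We check this condition.

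By inspection of the table, these monomials span $\RR[\theta]/(\pa f)$. Since $\pa_{\theta_i}\phi(x_0,\cdot)$ equals $\pa_{\theta_i}f$ up to terms of lower weight, induction on the weight shows that every polynomial lies in their span modulo $\mathcal J$. Hence $\dim\mathcal E/(\mathcal J+\mathfrak m^N)\le d+1$ for all $N$, so $\mathcal J+\mathfrak m^N=\mathcal J+\mathfrak m^{N+1}$ for some $N$. Nakayama's lemma gives $\mathfrak m^N\subset\mathcal J$, so every germ is a polynomial modulo $\mathcal J$.
\end{proof}

\section{Fourier decomposition of $\delta$-Lagrangians}\label{sec:decomp}

We first localize. Let $B$ have compact microsupport. The hypotheses on $u_h$ pass to $Bu_h$, with an $L^2$ bound in place of the normalization: the symbol of $A_NB$ vanishes on $\lag$ if that of $A_N$ does, and $[P,B]=O(h)$. If $B$ is microsupported off $\lag$, choose a test operator $A$ that is elliptic on $\WF_hB$. Then $\|Bu_h\|_{L^2}\le C\|A^Nu_h\|_{L^2}+O(h^\infty)$ for every $N$, so $Bu_h=O(h^\infty)$, as $\delta<1$.

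By a microlocal partition of unity, it thus suffices to treat $u_h$ microsupported in an arbitrarily small neighborhood of a point $\gamma\in\lag$. A Lagrange equivalence is quantized by a change of variables and multiplication by $e^{i\beta/h}$, which preserve the hypotheses and the conclusions. So from now on
\[
X=\RR^n,\qquad\lag=\lag_\phi,\qquad\gamma=(x_0,\pa_x\phi(x_0,\theta_0)),\qquad\pa_\theta\phi(x_0,\theta_0)=0.
\]
We write $z=(\theta,x'')\in\RR^n$ and $z_0=(\theta_0,x_0'')$.

\begin{proposition}\label{prop:rep}
We have
\begin{equation}\label{rep}
u_h(x)=(2\pi h)^{-k/2}\int_{\RR^k}e^{i\phi(x,\theta)/h}a(\theta,x'')\,d\theta,
\end{equation}
where $a$ is $\delta$-Lagrangian with respect to the zero section and microsupported near $(z_0,0)$. In particular $\|\hat a\|_{L^1}=O(h^{-n\delta/2})$.
\end{proposition}

\begin{proof}
With $S$ as in \eqref{S}, set
\[
a(z)=e^{-iS(z)/h}(2\pi h)^{-k/2}\int e^{-ix'\cdot\theta/h}u_h(x',x'')\,dx'.
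\]
Then \eqref{rep} is Fourier inversion. The map $u_h\mapsto a$ is unitary. It conjugates compactly microlocalized pseudodifferential operators to operators of the same kind, and transports their principal symbols by the symplectomorphism
\[
(x,\xi)\longmapsto(z,\omega),\qquad z=(\xi',x''),\quad\omega=(-x',\xi'')-\pa_zS(z).
\]
By \eqref{S}, this takes $\lag_\phi$ onto $\{\omega=0\}$ and $\gamma$ to $(z_0,0)$. Hence $a$ has the stated properties, and Lemma~\ref{lem:CS} applies to it.
\end{proof}

\subsection{The gain for quasimodes}

When $Pu_h=O(h)$, we expand $a$ in WKB solutions adapted to $P$ instead of plane waves.

We use the following standard facts about Fourier integral operators; see \cite[\S2.2]{DZ} and \cite[Chapters 10--11]{Zw}. Let $\psi(z,\zeta)$ be real and smooth near $(z_0,0)$, with $\det\pa_z\pa_\zeta\psi\ne0$. It generates a local symplectomorphism $\varkappa\colon(\pa_\zeta\psi,\zeta)\mapsto(z,\pa_z\psi)$. Let $\chi\in\mathcal C_c^\infty(\RR^{2n})$ equal $1$ near $(z_0,0)$ and have small support, and put
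\begin{equation}\label{W}
Wg(z)=(2\pi)^{-n}\int e^{i\psi(z,h\eta)/h}\chi(z,h\eta)\hat g(\eta)\,d\eta.
\end{equation}
Then $W$ has a compactly microlocalized microlocal inverse $W'$, associated to $\varkappa^{-1}$. That is, $WW'=I$ microlocally near $\rho=(z_0,\pa_z\psi(z_0,0))$, and $W'W=I$ microlocally near $\varkappa^{-1}(\rho)$. Both $W$ and $W'$ are uniformly bounded on $L^2$. By Egorov's theorem, for pseudodifferential $B$ the operator $WBW'$ is pseudodifferential and compactly microlocalized, with principal symbol $\sigma_h(WW')\cdot(\sigma_h(B)\circ\varkappa^{-1})$.

\begin{proposition}\label{prop:quasi}
Let $P$ be as in Theorem~\ref{thm:main}. There is a real smooth function $\psi(z,\zeta)$ near $(z_0,0)$, with $\psi(z,0)=0$, that has the following property. For any $\chi$ as above, set
\[
v_\zeta(x)=(2\pi h)^{-k/2}\int_{\RR^k}e^{i(\phi(x,\theta)+\psi(\theta,x'',\zeta))/h}\chi(\theta,x'',\zeta)\,d\theta.
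\]
If $u_h$ is $\delta$-Lagrangian, is microsupported close enough to $\gamma$, and satisfies $Pu_h=O_{L^2}(h)$, then
\begin{equation}\label{superpose}
u_h=(2\pi)^{-n}\int\hat g(\eta)\,v_{h\eta}\,d\eta+O_{L^\infty}(h^\infty),\qquad\|\hat g\|_{L^1}=O(h^{-(n-1)\delta/2}).
\end{equation}
\end{proposition}

\begin{proof}
The conjugation in Proposition~\ref{prop:rep} turns $P$, cut off near $\gamma$, into an operator $Q$ with $Qa=O_{L^2}(h)$. Near $(z_0,0)$ its principal symbol $q(z,\omega)$ is real, with $q(z,0)=0$ and $dq\neq0$. Thus $\pa_{\omega_j}q(z_0,0)\ne0$ for some $j$, and the Hamilton--Jacobi problem
\[
q(z,\pa_z\psi)=\zeta_j,\qquad\psi|_{z_j=z_{0,j}}=\sum_{i\ne j}z_i\zeta_i
\]
is noncharacteristic. For small $\zeta$ it has a unique smooth solution near $z_0$ with $\pa_z\psi$ small, and this solution depends smoothly on $\zeta$. Uniqueness gives $\psi(z,0)=0$. At $(z_0,0)$, the initial condition gives $\pa_{z_i}\pa_{\zeta_l}\psi=\delta_{il}$ for $i\ne j$, and differentiating the equation in $\zeta_j$ gives $\pa_{z_j}\pa_{\zeta_j}\psi=1/\pa_{\omega_j}q$. So $\det\pa_z\pa_\zeta\psi\neq0$. The map $\varkappa$ locally takes the zero section onto itself, and $q\circ\varkappa=\zeta_j$.

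Put $g=W'a$ and $A_l=W(hD_l)W'$. If $a$ is microsupported close enough to $(z_0,0)$, then
\[
a=Wg+O(h^\infty),\qquad(hD)^\alpha g=W'A_1^{\alpha_1}\cdots A_n^{\alpha_n}a+O(h^\infty).
\]
Each $\sigma_h(A_l)$ vanishes on the zero section, so $\|(hD)^\alpha g\|_{L^2}=O(h^{(1-\delta)|\alpha|})$. Moreover $\sigma_h(A_j)=q$ near $\WF_ha$, so $A_ja=Qa+O_{L^2}(h)$ and $\|hD_jg\|_{L^2}=O(h)$. Lemma~\ref{lem:CS} now bounds $\|\hat g\|_{L^1}$. Substituting \eqref{W} into \eqref{rep} gives the expansion.
\end{proof}

\section{Model integrals and the $L^\infty$ estimates}\label{sec:model}

It remains to prove an estimate in which $\delta$ does not appear.

\begin{proposition}\label{prop:model}
For each normal form $\phi$ there is a constant $C$ such that
\[
\Big|h^{-k/2}\int_{\RR^k}e^{i\phi(x,\theta)/h}b(\theta)\,d\theta\Big|\le Ch^{-\kappa}\|\hat b\|_{L^1}
\]
for all $x\in\RR^n$, all $h>0$ and all Schwartz functions $b$.
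\end{proposition}

The proof uses a form of van der Corput's lemma (cf.\ \cite[Chapter VIII]{St}). For a function $w$ on an interval, write $\|w\|_{BV}=\sup|w|+\int|w'|$.

\begin{lemma}\label{lem:vdc}
\textup{(a)} If $R$ is a polynomial of degree $\mu\ge1$ whose leading coefficient has modulus at least $1$, then $|\{t\in\RR:|R(t)|\le M\}|\le2\mu M^{1/\mu}$.

\textup{(b)} Let $\varphi$ be real and smooth on a compact interval $J$, and suppose that $\varphi'$ takes no value more than $N$ times. Then for all $\ep>0$,
\[
\Big|\int_Jwe^{i\varphi}\,dt\Big|\le C_N\|w\|_{BV}\big(|\{t\in J:|\varphi'(t)|\le\ep\}|+\ep^{-1}\big).
\]

\textup{(c)} If $\varphi$ is a real polynomial of degree $N\ge2$ with leading coefficient $\pm1$, then $|\int_Jwe^{i\varphi}\,dt|\le C_N\|w\|_{BV}$.
\end{lemma}

\begin{proof}
In (a), such a point $t$ lies within $M^{1/\mu}$ of a complex root of $R$.

In (b) we may assume $w=1$; the general case follows on integrating by parts against a primitive of $e^{i\varphi}$. The points where $\varphi'=\pm\ep$ cut $J$ into at most $2N+1$ intervals. Estimate trivially on those where $|\varphi'|\le\ep$, and integrate by parts on the others. Each boundary term is at most $\ep^{-1}$, and the remaining integrals total at most
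\[
\int_{|\varphi'|\ge\ep}\frac{|\varphi''|}{(\varphi')^2}\,dt\le N\int_{|v|\ge\ep}\frac{dv}{v^2}=\frac{2N}{\ep}.
\]

For (c), use (b) with $\ep=1$, and (a) with $R=\varphi'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
The case $k=0$ is trivial. Otherwise substitute $\theta_i\to h^{r_i}\theta_i$. This replaces $\phi(x,\theta)/h$ by $\phi(\tilde x,\theta)$ for another point $\tilde x$, produces the factor $h^{|r|}=h^{k/2-\kappa}$, and leaves $\|\hat b\|_{L^1}$ unchanged. So we may take $h=1$. By density we may also assume that $b$ has compact support. Let $I$ be a compact interval containing the projection of $\supp b$ to the $t$-axis.

Set $K(x,t)=e^{i\phi(x,t)}$ if $k=1$, and $K(x,t)=\int_\RR e^{i\phi(x,s,t)}\,ds$ if $k=2$. The latter is the Fourier transform in $s$ of a tempered distribution, with $x_1$ as the dual variable. The explicit formulas below bound it by $C|t|^{-1/2}$ or by $C$. Thus Fourier inversion, \eqref{S} and Fubini's theorem give
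\[
\int e^{i\phi(x,\theta)}b(\theta)\,d\theta=(2\pi)^{-k}\int\hat b(\eta)\int_IK\big((x'+\eta,x''),t\big)\,dt\,d\eta.
\]
It therefore suffices to show that
\begin{equation}\label{goal}
\Big|\int_IK(x,t)\,dt\Big|\le C,\quad\text{uniformly in $x$ and $I$.}
\end{equation}
Below, $\lambda$ ranges over $1,2,4,\dots$.

\smallskip
\emph{Type $A$.} This is Lemma~\ref{lem:vdc}(c).

\smallskip
\emph{Type $D$.} Here $\phi=ts^2+x_1s+G(t)$, where $G=\pm t^m+\text{lower order terms}$. The Fresnel integral gives
\[
K=\sqrt\pi\,e^{i\pi(\sgn t)/4}\,|t|^{-1/2}e^{i\varphi(t)},\qquad\varphi=G-\frac{x_1^2}{4t}.
\]
The region $|t|\le1$ contributes $O(1)$. For every constant $c$, the function $t^2(\varphi'-c)$ is a polynomial of degree $m+1\ge4$ with leading coefficient $\pm m$. In particular $\varphi'$ takes no value more than $m+1$ times.

On $\lambda\le|t|\le2\lambda$, take $\ep=\lambda^{-2/5}$. Where $|\varphi'|\le\ep$ we have $|t^2\varphi'|\le4\lambda^{8/5}$, and by Lemma~\ref{lem:vdc}(a) this happens on a set of measure $O(\lambda^{2/5})$. By Lemma~\ref{lem:vdc}(b), the region contributes $O(\lambda^{-1/2+2/5})$, which is summable in $\lambda$.

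\smallskip
\emph{Type $E$.} Here $\phi=s^3+F(t)s+G(t)$, where up to lower order terms
\[
\begin{array}{lll}
E_6\colon&\deg F\le2,&G=\pm t^4,\\
E_7\colon&F=t^3,&\deg G\le4,\\
E_8\colon&\deg F\le3,&G=t^5.
\end{array}
\]
We have $K=\Airy(F)e^{iG}$, with $\Airy(y)=\int e^{i(s^3+ys)}\,ds=2\pi3^{-1/3}\mathrm{Ai}(3^{-1/3}y)$. Recall \cite[\S7.6]{Ho} that $\Airy$ and $\Airy'$ decay rapidly as $y\to+\infty$, and that for $y\le-1$,
\[
\Airy(y)=\sum_\pm c_\pm(y)e^{\pm2i(-y/3)^{3/2}},\qquad|c_\pm(y)|+|yc_\pm'(y)|\le C|y|^{-1/4}.
\]
Cutting $I$ into at most three pieces, we may assume that $F$ is monotone on $I$.

Consider first the subinterval where $F\ge-1$. There $\|\Airy\circ F\|_{BV}\le C$, so for $E_6$ and $E_8$ Lemma~\ref{lem:vdc}(c) applies with the phase $G$. For $E_7$ we have $|K|\le C(1+|F|)^{-1}$, whose integral is at most $C\sum_\lambda\lambda^{-1+1/3}$ by Lemma~\ref{lem:vdc}(a).

Now let $J$ be the subinterval where $\lambda<-F\le2\lambda$, and let $\ell$ be its length. On $J$,
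\[
K=\sum_\pm c_\pm(F)e^{i\varphi_\pm},\qquad\varphi_\pm=G\pm2(-F/3)^{3/2},\qquad\|c_\pm\circ F\|_{BV}\le C\lambda^{-1/4}.
\]
We claim that $J$ contributes $O(\lambda^{-1/4+3/14})=O(\lambda^{-1/28})$, which is summable. This is trivial if $\ell\le\lambda^{3/14}$, so assume $\ell>\lambda^{3/14}$.

Since $\varphi_\pm'=G'\mp F'(-F/3)^{1/2}$, for every constant $c$ we have
\begin{equation}\label{resultant}
(\varphi_+'-c)(\varphi_-'-c)=(G'-c)^2+\tfrac13F(F')^2.
\end{equation}
Whatever $x$ and $c$ may be, the right side is a polynomial with leading term $16t^6$, $3t^7$ or $25t^8$, for $E_6$, $E_7$ or $E_8$ respectively. In particular $\varphi_\pm'$ takes no value more than eight times.

All norms on polynomials of degree at most three are equivalent, so rescaling $J$ to unit length shows that $|F'|\le C\lambda/\ell$ on $J$. Hence
\[
|\varphi_+'-\varphi_-'|\le C\lambda^{3/2}/\ell\le C\lambda^{9/7}.
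\]
Wherever one of $|\varphi_\pm'|$ is at most $1$, we therefore have $|\varphi_+'\varphi_-'|\le C\lambda^{9/7}$. By \eqref{resultant} and Lemma~\ref{lem:vdc}(a) with $\mu\geq6$, this happens on a set of measure $O(\lambda^{9/42})=O(\lambda^{3/14})$. Lemma~\ref{lem:vdc}(b) with $\ep=1$ proves the claim, and with it \eqref{goal}.
\end{proof}

\begin{corollary}\label{cor:perturbed}
Let $\Phi$ be as in Lemma~\ref{lem:versal}. There are neighborhoods $V$ of $\theta_0$ and $V'$ of $\nu_0$ such that
\[
h^{-k/2}\int e^{i\Phi(\theta,\nu)/h}b(\theta)\,d\theta=O(h^{-\kappa}),
\]
uniformly for $\nu\in V'$ and for $b$ in a bounded subset of $\mathcal C_c^\infty(V)$.
\end{corollary}

\begin{proof}
Use $\tilde\theta(\theta,\nu)$ as the variable of integration. The phase becomes $\phi(\tilde x(\nu),\tilde\theta)+c(\nu)$. The new amplitudes stay in a bounded subset of $\mathcal C_c^\infty(\RR^k)$, so their Fourier transforms are bounded in $L^1$. Apply Proposition~\ref{prop:model}.
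\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Localize as in \S\ref{sec:decomp}. For each fixed $x''$, the Fourier transform of $a(\cdot,x'')$ has $L^1$ norm at most $\|\hat a\|_{L^1(\RR^n)}$. So Propositions~\ref{prop:rep} and~\ref{prop:model} give
\[
|u_h(x)|\le Ch^{-\kappa}\|\hat a\|_{L^1}\le Ch^{-\kappa-n\delta/2},
\]
which is \eqref{main1}.

For quasimodes, take $\psi$ from Proposition~\ref{prop:quasi}. Since $\psi(z,0)=0$, Corollary~\ref{cor:perturbed} applies to
\[
\Phi=\phi(x,\theta)+\psi(\theta,x'',\zeta),\qquad\nu=(x,\zeta),\quad\nu_0=(x_0,0).
\]
Choosing $\chi$ with small enough support, we get $|v_\zeta(x)|\le Ch^{-\kappa}$ for all $\zeta$ and all $x$ in a neighborhood $\Omega$ of $x_0$. Now take the microsupport of $u_h$ so close to $\gamma$ that \eqref{superpose} holds and $u_h=O(h^\infty)$ outside $\Omega$. For $x\in\Omega$,
\[
|u_h(x)|\le Ch^{-\kappa}\|\hat g\|_{L^1}+O(h^\infty)\le Ch^{-\kappa-(n-1)\delta/2},
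\]
which is \eqref{main2}.
\end{proof}

\end{document}
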